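\documentclass[a4paper,11pt]{article}
\title{\LARGE{Lyubich-Minsky laminations of quadratic maps:}\\
\Large{A short proof of the product criterion}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,enumerate,theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\parag}[1]{\par\medskip\noindent{\bfseries #1}}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
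\newcommand{\fhat}{\hat{f}}
\newcommand{\zhat}{\hat{z}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Kawahira. The Kleinian lamination of $z^2+c$ is homeomorphic to the product of Sullivan's solenoidal lamination and an interval exactly when $c$ is in the main cardioid. The Kleinian laminations of $z^2$, the Cauliflower and Douady's rabbit are topologically distinct.

The product is obtained by replacing the height in hyperbolic space with an escape rate and lifting one isotopy of an annulus. No quasiconformal map, tessellation, or conjugacy on the Julia set is used.

\medskip\noindent
{\bf Mathematics Subject Classification:} 37F10, 37F99.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A Kleinian group acts on hyperbolic space and on its domain of discontinuity, and the quotient of their union is a 3-orbifold with boundary. Lyubich and Minsky \cite{LM} built a counterpart for a rational map $f$. It involves three spaces:
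\begin{itemize}
\item The \textit{affine lamination} $\cA$, on which $f$ lifts to a homeomorphism $\fhat$. Its part over the Fatou set is denoted by $\cF$.
\item The \textit{$\Hyp^3$-lamination} $\cH$, which places an upper half-space over each leaf of $\cA$.
\item The \textit{Kleinian lamination} $\Mbar=(\cH\cup\cF)/\fhat$, with \textit{conformal boundary} $\partial\cM=\cF/\fhat$.
\end{itemize}
For $f(z)=z^2$ the last space is $\cS_0\times[0,1]$, where $\cS_0$ is Sullivan's solenoidal Riemann surface lamination. Kawahira \cite{Ka2} determined how far this product structure persists in the family $f_c(z)=z^2+c$. Our aim is a short proof of the two theorems stated in the introduction of his paper.

\parag{Outline of the paper.}
Section \ref{sec_lam} recalls the definitions and compares $\cA$ with the space of orbits of $f$. In Section \ref{sec_cpt} we attach an escape rate to each point of $\cH\cup\cF$ and deduce that $\Mbar$ is compact for hyperbolic maps. For the Cauliflower it is not compact. In Section \ref{sec_prod} the same escape rate becomes a coordinate and yields the product structure. Section \ref{sec_conv} proves the converse by looking at a single leaf. The results are:

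\begin{thm}\label{thm_1}
No two of the maps $z^2$, $z^2+1/4$ (the Cauliflower) and Douady's rabbit have homeomorphic Kleinian laminations.
\end{thm}

\begin{thm}\label{thm_2}
Let $f=f_c$ with $c\in\C$.
\begin{enumerate}[\rm (1)]
\item $\Mbar$ is homeomorphic to $\cS_0\times[0,1]$ if and only if $c$ is in the main cardioid, that is, $f$ has an attracting fixed point in $\C$.
\item If $f$ has an attracting or parabolic cycle in $\C$, then $\partial\cM$ has a component conformally isomorphic to $\cS_0$.
\end{enumerate}
\end{thm}

Homeomorphisms are not assumed to respect leaves or boundaries. In \cite[Theorem 1.2]{Ka2}, assertion (2) is printed for every $c$, but it is proved there under the hypothesis above \cite[Proposition 4.1]{Ka2}. Without a hypothesis it is false: Appendix \ref{sec_app} shows that it fails outside the Mandelbrot set, and also at $c=i$.

\parag{Earlier work.}
The product structure in the main cardioid is due to Lyubich and Minsky \cite[\S6.4]{LM}. Kawahira derives it by relaxing the superattracting fixed point of $z^2$ with quasiconformal surgery, and then extending a quasiconformal conjugacy to a quasi-isometry. He treats the Cauliflower through fundamental regions assembled from the tessellations of \cite{Ka1}. These methods give finer geometric and combinatorial information, which we do not recover. Our proof needs none of them, and it does not even use that the Julia set is a Jordan curve.

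Several ideas are borrowed. Lemma \ref{lem_koebe} is the Koebe argument of \cite[Proposition 7.5]{LM} and \cite[Proposition 2.2]{Ka2}, arranged to treat attracting and parabolic cycles together. Maxima over leafwise disks are used in \cite[Lemma 9.2]{LM} to extend maps to $\Hyp^3$. The contrast in compactness between attracting and parabolic maps is already noted in \cite{LM}. Testing the product structure on the leaf of a fixed point is Kawahira's idea \cite[\S10.4]{Ka2}; Cabrera \cite{Ca} counts Fatou components in periodic leaves for a related purpose. Step 2 of Section \ref{sec_conv} is a simple case of the argument relating such components to external rays (see \cite{EL} and \cite[\S18]{Mi}). What we add is the escape-rate coordinate, the reduction to an isotopy, and a direct converse valid for all $c$.

We use no result of \cite{Ka1,Ka2}. From \cite{LM} we take the construction and the facts (F1)--(F3) below. For classical one-variable dynamics we refer to \cite{Mi}.

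\section{Lyubich-Minsky laminations}\label{sec_lam}
In this section we fix notation, identify $\cA$ with a space of orbits, and prove Theorem \ref{thm_2}(2).

Throughout, $f=f_c$ has Julia set $J$ and Fatou set $F$. We write $B\subset\C$ for the set of escaping points, $P\subset\C$ for the closure of $\{f^n(0):n\ge1\}$, and $\D_R=\{|w|<R\}$. The word ``attracting'' includes ``superattracting''. We often use that $J$ has no interior, and that a non-constant entire function is open and has dense image.

\subsection{The construction}
\parag{Natural extension.}
Let $\cN$ be the space of full orbits $\zhat=(z_n)_{n\in\Z}$ in $\C$, where $z_{n+1}=f(z_n)$. It carries the product topology and the shift $\fhat$. An orbit is \textit{regular} if the pull-backs along it of some neighborhood of $z_0$ are eventually univalent. The path components of the regular set are Riemann surfaces, with local charts $\zhat\mapsto z_n$ for $n\ll0$. Those isomorphic to $\C$ are the \textit{affine leaves}.

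A \textit{uniformization} is a conformal isomorphism $\psi$ from $\C$ onto an affine leaf. It is a sequence $(\psi_n)$ of non-constant entire functions with $\psi_{n+1}=f\circ\psi_n$. Give the space of all such sequences the topology of locally uniform convergence in each entry, and let $\cX$ be the closure of the uniformizations in it. (Allowing meromorphic limits, as in \cite{LM}, adds nothing by Hurwitz's theorem.) The set $\cX$ is invariant under the shift and under affine changes of variable.

\parag{The laminations.}
Let $[\psi,t]$ be the class of $(\psi,t)\in\cX\times[0,\infty)$ under
$$
(\psi(b\,\cdot),\,t)\sim(\psi,\,|b|t)\qquad(b\in\C^*).
$$
The classes with $t=0$ form $\cA$, and those with $t>0$ form $\cH$. The quotient space $\cH\cup\cA$ is second countable, so we may argue with sequences. Its leaves are parameterized by $(a,t)\mapsto[\psi(a+\cdot),t]$. The shift acts on it, and $\wp[\psi,t]:=\psi(0)$ is a continuous equivariant map to $\cN$. Finally,
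$$
\cF=\{[\psi,0]:\psi_0(0)\in F\},\qquad \Mbar=(\cH\cup\cF)/\fhat .
$$

\parag{Three facts from \cite{LM}.}
\begin{enumerate}[(F1)]
\item $\Mbar$ is an orbifold 3-lamination with boundary $\cF/\fhat$ \cite[\S\S3.5, 6, 7]{LM}. Thus it is covered by open \textit{boxes}, each partitioned into relatively closed \textit{plaques}, which define the topology of the leaves. A plaque is a ball or half-ball modulo a finite group of rotations about a vertical axis. In particular it is a connected topological 3-manifold with boundary.
\item Suppose the critical orbit converges to an attracting or parabolic cycle $O$, possibly $O=\{\infty\}$. Then the union of the affine leaves is the set $\cN^*$ of orbits not contained in $O$ \cite[\S3 and Proposition 4.5]{LM}.
\item Let $p$ be a repelling point of period $l$ and multiplier $\lambda$. Let $\Psi$ be its Poincar\'e function: $\Psi(0)=p$, $\Psi'(0)=1$ and $f^l(\Psi(w))=\Psi(\lambda w)$. Then the orbits with $z_{ln}\to p$ as $n\to-\infty$ form an affine leaf, uniformized by $\psi_{ln}(w)=\Psi(\lambda^nw)$ \cite[\S4]{LM}.
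\end{enumerate}

\parag{Sullivan's lamination.}
Let $\cB_0$ be the space of full orbits of $f_0(z)=z^2$ in $\{|z|>1\}$. Then $\cS_0:=\cB_0/\fhat_0$ is a compact connected lamination with Cantor transversals, and every leaf is dense (see \cite{Su}, \cite[\S11]{LM}). Its leaves are half-planes $\Hyp$, together with one annulus $\Hyp/\langle w\mapsto2^lw\rangle$ for each cycle of period $l$ of angle doubling.

\subsection{The affine lamination as a space of orbits}
\begin{lem}[Continuity of uniformizations]\label{lem_koebe}
Let $\psi$ uniformize an affine leaf none of whose orbits is contained in $P$.
\begin{enumerate}[\rm (1)]
\item If $\psi^k$ are uniformizations with $\psi^k(0)\to\psi(0)$, then $\psi^k(b_k\,\cdot)\to\psi$ for some $b_k\in\C^*$.
\item If $\phi\in\cX$ and $\phi(0)=\psi(0)$, then $\phi(b\,\cdot)=\psi$ for some $b\in\C^*$.
\end{enumerate}
\end{lem}

\parag{Proof.}
(1) Fix $n_0$ with $\psi_{n_0}(0)\notin P$. The $n_0$-th coordinate is a chart at $\psi(0)$, and at $\psi^k(0)$ for large $k$. So we may rescale to have $(\psi^k_{n_0})'(0)=\psi_{n_0}'(0)\neq0$.

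Fix $j\in\Z$ and $R>0$, and consider the compact sets
$$
\{w\in\overline{\D}_R:\psi_n(w)\in P\},\qquad
\Big\{(w,w')\in\overline{\D}_R^{\,2}:\frac{\psi_n(w)-\psi_n(w')}{w-w'}=0\Big\},
$$
where the quotient means $\psi_n'(w)$ on the diagonal. Both families decrease as $n\to-\infty$. Both have empty intersection, the first by hypothesis and the second because $\psi$ is a conformal isomorphism. Hence for some $n\le\min(j,n_0)$, the map $\psi_n$ is univalent on $\D_R$ and its image misses $P$.

For large $k$ we have $\psi^k_n(0)=\psi_n(a_k)$ with $a_k\to0$. All inverse branches of the iterates of $f$ exist on $\psi_n(\D_R)$, so this disk lifts to the leaf of $\psi^k(0)$. This gives a univalent $\chi_k:\D_R\to\C$ with $\chi_k(a_k)=0$ and $\psi_n^k\circ\chi_k=\psi_n$. Applying $f^{n_0-n}$ and differentiating shows that $\chi_k'(a_k)\to1$. By Koebe's quarter theorem, $\chi_k^{-1}:\D_{R/5}\to\D_R$ is defined for large $k$. Cauchy's estimates then give
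$$
|\chi_k^{-1}(w)-w|\le 50|w|^2/R+o(1)\qquad(|w|\le R/10,\ k\to\infty).
$$
Since $\psi_j^k=\psi_j\circ\chi_k^{-1}$ and $R$ is arbitrary, $\psi_j^k\to\psi_j$ locally uniformly.

(2) Take uniformizations $\psi^k\to\phi$ and apply (1). Both limits are non-constant, so $b_k$ stays away from $0$ and $\infty$. Let $b$ be a limit point. \QED

\begin{prop}\label{prop_orbits}
In the situation of {\rm(F2)}, every element of $\cX$ is a uniformization, and $\wp:\cA\to\cN^*$ is a homeomorphism.
\end{prop}

\parag{Proof.}
Here $\bigcap_{n\ge0}f^n(P)\subset O$, so Lemma \ref{lem_koebe} applies to every affine leaf. Given $\phi\in\cX$, choose $a$ with $\phi_0(a)\notin O$. By (F2) and part (2) of the lemma, $\phi(a+\cdot)$ is a uniformization, and hence so is $\phi$. Thus $\wp:\cA\to\cN^*$ is a continuous bijection. Its inverse is continuous by part (1). \QED

\parag{Proof of Theorem \ref{thm_2}(2).}
The Julia set is connected, so there is a B\"ottcher coordinate $\Phi:B\to\{|z|>1\}$ conjugating $f$ to $f_0$. Let $\cB$ be the part of $\cF$ over $B$. By Proposition \ref{prop_orbits}, the map $[\psi,0]\mapsto(\Phi(\psi_n(0)))_n$ is a homeomorphism from $\cB$ to $\cB_0$. It is equivariant and leafwise conformal. So $\cB/\fhat$ is conformally $\cS_0$. Being open, closed and connected, it is a component of $\partial\cM$. \QED

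\section{Compactness of the Kleinian laminations}\label{sec_cpt}
In this section we construct the escape rate for a map $f$ with an attracting cycle $O\subset\C$. Then we look at the Cauliflower.

\parag{Escape rate of an orbit.}
The Fatou set is the union of the basins of $O$ and $\infty$. Choose an open neighborhood $V$ of $O\cup\{\infty\}$ with $\overline V\subset F$ and $f(\overline V)\subset V$. Set
$$
A:=\C-V,\qquad A':=f^{-1}(A)\subset\inte A,\qquad C:=A-\inte A'.
$$
Choose a continuous function $r:C\to[1,2]$ equal to $1$ on $\partial A'$ and to $2$ on $\partial A$.

Since $\bigcap_{n\ge0}f^n(\overline V)=O\cup\{\infty\}$, every orbit in $\cN^*$ lies in $A$ for $n\ll0$. Unless it lies in $J$, it later leaves $A$ for good, passing through $C$. Define $\rho:\cN^*\to[0,\infty)$ by
$$
\rho(\zhat):=2^{-n}r(z_n)\ \text{ if }z_n\in C,\qquad\rho(\zhat):=0\ \text{ if }z_0\in J.
$$
An orbit visits $C$ twice only if $z_n\in\partial A'$ and $z_{n+1}\in\partial A$, and then the two values agree. We have $\rho\circ\fhat=2\rho$ and
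\begin{equation}\label{eq_rho}
z_n\in A\ \Rightarrow\ \rho(\zhat)\le2^{1-n},\qquad
z_n\notin A\ \Rightarrow\ \rho(\zhat)\ge2^{1-n}.
\end{equation}
The function $\rho$ is continuous over $J$ by \eqref{eq_rho}. It is continuous elsewhere because the closed sets $\{z_n\in C\}$ are locally finite there. By \eqref{eq_rho} again, each set $\{\rho\le s\}$ lies in some $\{z_n\in A\}$ and is therefore compact.

\parag{Escape rate of a disk.}
Think of $[\psi,t]$ as a disk of radius $t$ in an affine leaf, and set
$$
m[\psi,t]:=\max_{|w|\le t}\rho(\psi(w)).
$$
By Proposition \ref{prop_orbits} this is a well-defined continuous function on $\cH\cup\cA$. It has three immediate properties:
\begin{enumerate}[(a)]
\item $m\circ\fhat=2m$.
\item $\{m>0\}=\cH\cup\cF$, because $\psi_0$ is open and $J$ has no interior.
\item $m[\psi,t]\to\infty$ as $t\to\infty$, by \eqref{eq_rho}, because every $\psi_n$ is unbounded.
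\end{enumerate}

\begin{prop}[Hyperbolic maps]\label{prop_cpt}
Each set $\{m\le s\}$ is compact. Consequently $\Mbar$ is compact.
\end{prop}

\parag{Proof.}
Suppose $m[\psi^k,t_k]\le s$. Then $\rho(\psi^k(0))\le s$, so a subsequence of $\psi^k(0)$ converges in $\cN^*$. By Lemma \ref{lem_koebe}(1) we may choose representatives with $\psi^k\to\psi$. Take $T$ with $m[\psi,T]>s$. Then $t_k<T$ for large $k$, so a further subsequence of $[\psi^k,t_k]$ converges. By (a) and (b), $\Mbar$ is the image of the compact set $\{1\le m\le2\}$. \QED

\begin{prop}[The Cauliflower]\label{prop_cauli}
For $c=1/4$, the space $\Mbar$ is not compact.
\end{prop}

\parag{Proof.}
Let $U$ be the parabolic basin and $\varphi:U\to\C$ the attracting Fatou coordinate. Then $\varphi\circ f=\varphi+1$, and $\varphi(U)$ contains a right half-plane. The points $[\psi,0]$ with $\psi_0(0)\in U$ form a closed invariant subset of $\cH\cup\cF$. On it, $\operatorname{Im}\varphi(\psi_0(0))$ is continuous and $\fhat$-invariant. It is unbounded, since any $\psi_0$ has dense image. So a closed subset of $\Mbar$ carries an unbounded continuous function. \QED

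\section{Product structure in the main cardioid}\label{sec_prod}
Suppose now that $f$ has an attracting fixed point $\alpha\in\C$. We prove the ``if'' part of Theorem \ref{thm_2}(1) by making a good choice of $V$ and $r$ in Section \ref{sec_cpt}.

\subsection{A family of annuli}
The immediate basin of $\alpha$ is simply connected and contains the critical value $c$. Let $V$ be the union of a hyperbolic disk in this basin, centered at $\alpha$ and containing $c$, and a small round neighborhood of $\infty$. Then $f(\overline V)\subset V$ by the Schwarz lemma. The set $A$ is a closed annulus separating the two critical values. So $f:A'\to A$ is a double covering of annuli, and $C$ consists of two collars joining $\partial A'$ to $\partial A$.

Set $\T=\mathbb{R}/\Z$, $Z=\T\times[-1,1]$ and $\delta(\theta,y)=(2\theta,y)$. Choose a homeomorphism $g_2:Z\to A$, and lift it to a homeomorphism $g_1:Z\to A'$ with $f\circ g_1=g_2\circ\delta$. Extend $g_1$ across the collars to a homeomorphism $h:\T\times[-2,2]\to A$. We take
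$$
r(h(\theta,y)):=|y|\qquad(1\le|y|\le2).
$$
Define nested annuli by $A_s:=h(\T\times[-s,s])$ for $1\le s\le2$, and recursively by $A_s:=f^{-1}(A_{2s})$ for $0<s\le1$. Then for $\zhat\in\cN^*$ and $0<2^ns<2$,
\begin{equation}\label{eq_level}
\rho(\zhat)\le s\iff z_n\in A_{2^ns}.
\end{equation}
Indeed, the right side does not depend on $n$. When $1\le2^ns<2$, the equivalence follows from \eqref{eq_rho} and the choice of $r$.

\begin{lem}\label{lem_iso}
There are homeomorphisms $g_s:Z\to A_s$, depending continuously on $s\in(0,2]$, such that $f\circ g_s=g_{2s}\circ\delta$ for $s\le1$.
\end{lem}

\parag{Proof.}
Put $h_s(\theta,y)=h(\theta,sy)$ for $1\le s\le2$, so that $h_1=g_1$. The map $f$ preserves orientation and sends the outer boundary of $A'$ to that of $A$. Hence the homeomorphism $h_2^{-1}\circ g_2$ of $Z$ preserves orientation and each boundary circle. Every such homeomorphism is isotopic to the identity, the boundary circles being free to rotate (see \cite[Proposition 2.4]{FM}). Take an isotopy $\phi_s$ with $\phi_1=\mathrm{id}$ and $\phi_2=h_2^{-1}\circ g_2$, and set $g_s=h_s\circ\phi_s$. This joins $g_1$ to $g_2$.

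Now define $g_s$ on $[1/2,1]$, $[1/4,1/2],\dots$ in turn, by lifting the homotopy $g_{2s}\circ\delta$ through the covering $f:A'\to A$. The relation $g_s(\theta+1/2,y)=-g_s(\theta,y)$ holds at $s=1$, and it persists for $s<1$ by continuity. Therefore, inductively, $g_s$ maps $Z$ bijectively onto $f^{-1}(A_{2s})$. \QED

\subsection{The escape rate as a coordinate}
Consider the space
$$
W:=\{(\zhat,s)\in\cN^*\times(0,\infty):\rho(\zhat)\le s\}
$$
with the action $(\zhat,s)\mapsto(\fhat\zhat,2s)$.

\begin{prop}[Straightening]\label{prop_W}
The map $(\wp,m):\cH\cup\cF\to W$ is an equivariant homeomorphism.
\end{prop}

\parag{Proof.}
We first claim that $\rho\circ\psi$ has no positive local maximum, for any $\psi\in\cX$. If $\rho(\psi(w))>0$, take the last $n$ with $\psi_n(w)\in\inte A$. Then $\psi_n(w)\in C$ and $r(\psi_n(w))<2$. There are points of $C$ arbitrarily close to $\psi_n(w)$ where $r$ is larger. Since $\psi_n$ is open, the claim follows.

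By the claim and (b), the function $t\mapsto m[\psi,t]$ is strictly increasing. By (c) it maps $[0,\infty)$ onto $[\rho(\psi(0)),\infty)$. By Proposition \ref{prop_orbits}, exactly one half-line $\{[\psi,t]:t\ge0\}$ lies over each point of $\cN^*$. So $(\wp,m)$ is a continuous equivariant bijection. It is a homeomorphism because the sets $\{1/s\le m\le s\}$ are compact. \QED

\parag{The product.}
Write a point of $\cB_0$ as $\zeta_n=\exp(2^ns+2\pi i\theta_n)$, with $s>0$ and $\theta_{n+1}=2\theta_n\in\T$. Given also $y\in[-1,1]$, set
$$
z_n:=g_{2^ns}(\theta_n,y)\qquad\text{whenever }2^ns<2.
$$
By Lemma \ref{lem_iso} these points satisfy $f(z_n)=z_{n+1}$, so they determine an orbit $\zhat\in\cN^*$. By \eqref{eq_level} we have $(\zhat,s)\in W$.

Conversely, for $(\zhat,s)\in W$ the formula $(\theta_n,y)=g_{2^ns}^{-1}(z_n)$ makes sense by \eqref{eq_level}. By Lemma \ref{lem_iso}, it gives one value of $y$ and an orbit $(\theta_n)$ of angle doubling. The two constructions are continuous and inverse to each other. So we have a homeomorphism $\cB_0\times[-1,1]\to W$, and it conjugates $\fhat_0\times\mathrm{id}$ to the action on $W$. Passing to quotients and using Proposition \ref{prop_W},
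$$
\Mbar\ \approx\ (\cB_0/\fhat_0)\times[-1,1]\ \approx\ \cS_0\times[0,1].
$$
This proves the ``if'' part of Theorem \ref{thm_2}(1). \QED

\section{Topological difference of the Kleinian laminations}\label{sec_conv}
Here $c$ is arbitrary, and we suppose that there is a homeomorphism $H:\Mbar\to\cS_0\times[0,1]$. We show that $f$ has an attracting fixed point in $\C$, and then deduce Theorem \ref{thm_1}.

Nothing is assumed about the transversals of $\Mbar$, so we first check that $H$ respects leaves.

\begin{lem}\label{lem_leaf}
$H$ maps each leaf of $\Mbar$ onto a leaf $\Sigma\times[0,1]$, homeomorphically for the leaf topologies.
\end{lem}

\parag{Proof.}
Suppose that in a lamination every path in a box stays in one plaque. Then the leaf topology is generated by the path components of open sets, so it is determined by the topology of the whole space. The condition holds in $\cS_0\times[0,1]$, whose transversals are Cantor sets. It remains to verify it in $\Mbar$.

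Let $\gamma$ be a path in a box. The plaques that meet $\gamma$ are mapped by $H$, continuously and injectively, into a single leaf. Their images are disjoint, and have non-empty interior by invariance of domain. So there are only countably many of them. Their preimages under $\gamma$ partition $[0,1]$ into countably many closed sets. By Sierpi\'nski's theorem \cite{Si}, such a partition has only one non-empty member. \QED

\parag{Proof of Theorem \ref{thm_2}(1): the ``only if'' part.}
Since $\cS_0$ is compact, Proposition \ref{prop_cauli} shows that $c\ne1/4$. So $f$ has two distinct finite fixed points, whose multipliers differ from $1$ and add up to $2$. One of them, say $p$, is therefore repelling. Let $\lambda$ be its multiplier, $\Psi$ its Poincar\'e function, and $\Omega:=\Psi^{-1}(F)$. By (F3), the space $\Mbar$ has the leaf
$$
(\Hyp^3\cup\Omega)\big/\big\langle(w,t)\mapsto(\lambda w,|\lambda|t)\big\rangle .
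$$
By Lemma \ref{lem_leaf} this leaf is homeomorphic to some $\Sigma\times[0,1]$. Its universal cover $\Hyp^3\cup\Omega$ is then $\widetilde\Sigma\times[0,1]$, and the deck group preserves both boundary components. Hence:
\begin{quote}
\textit{$\Omega$ has exactly two components $\Omega_1$ and $\Omega_2$. Each is simply connected and invariant under $w\mapsto\lambda w$.}
\end{quote}

\parag{Step 1: $J$ is connected.}
Otherwise $J$ is a Cantor set, and $\Psi^{-1}(J)$ is closed and totally disconnected. Such a set does not separate the plane, so $\Omega$ would be connected. Thus the B\"ottcher coordinate $\Phi$ is defined on all of $B$.

\parag{Step 2: $\Psi$ does not map both components into $B$.}
Suppose it does. On $\Omega_j$ choose a branch $u_j$ of $\log\Phi\circ\Psi$. Then $u_j(\lambda w)=2u_j(w)+2\pi ik_j$ for an integer $k_j$. After adding $2\pi ik_j$ to $u_j$ we have $u_j(\lambda w)=2u_j(w)$. Define
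$$
E_n(u):=\Phi^{-1}\big(\exp(2^{-n}u)\big)\qquad(\operatorname{Re}u>0),
$$
and pick $w_j\in\Omega_j$. Then $E_n(u_j(w_j))=\Psi(\lambda^{-n}w_j)\to p$.

The family $(E_n)_{n\ge0}$ is locally bounded. Its limit functions take values in $J$, so they are constant. Hence $E_n\to p$ uniformly on the segment $\sigma$ joining $u_1(w_1)$ to $u_2(w_2)$. For large $n$, the local inverse of $\Psi$ at $p$ carries the arc $E_n(\sigma)\subset B$ to an arc in $\Omega$. This arc joins $\lambda^{-n}w_1\in\Omega_1$ to $\lambda^{-n}w_2\in\Omega_2$, a contradiction.

\parag{Step 3: conclusion.}
The image of $\Psi$ is dense, so it meets every component of $F$. Thus $F$ has at most two components. By Step 2 it has exactly one bounded component $U$. Then $f^{-1}(U)=U$, so $f:U\to U$ has degree two and $U$ is not a rotation domain. By the classification of invariant Fatou components \cite[\S16]{Mi}, $U$ is the basin of a fixed point that is attracting or has multiplier $1$. The second case means $c=1/4$, which has been excluded. \QED

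\parag{Remark.}
For $c=-2$ one often deletes from $\cA$ the isolated leaf of the fixed point $2$. Taking $p=-1$ makes the proof valid with either convention.

\parag{Proof of Theorem \ref{thm_1}.}
The Kleinian laminations of $z^2$ and the rabbit are compact by Proposition \ref{prop_cpt}. That of the Cauliflower is not, by Proposition \ref{prop_cauli}. The critical point of the rabbit has period three, so the rabbit has no attracting fixed point in $\C$. By Theorem \ref{thm_2}(1), its Kleinian lamination is not homeomorphic to $\cS_0\times[0,1]$, whereas that of $z^2$ is. \QED

\appendix
\section{Appendix: Remarks on the boundary component}\label{sec_app}
This appendix explains the hypothesis in Theorem \ref{thm_2}(2). It is not used in the proofs above.

For every $c$ in the Mandelbrot set, $\Phi$ identifies the space of orbits in $B$, modulo $\fhat$, with $\cS_0$. However, that space need not be a component of $\partial\cM$, because $\wp$ need not be injective. The second example below rests on the doubling of postcritical leaves described in \cite[\S5]{LM}; for the rescaling limits compare \cite{Ka3}. We do not attempt to list all parameters for which the conclusion fails.

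\begin{prop}
If $c$ is outside the Mandelbrot set, or if $c=i$, then no component of $\partial\cM$ is conformally isomorphic to $\cS_0$.
\end{prop}

\parag{Proof: outside the Mandelbrot set.}
By Proposition \ref{prop_orbits}, each leaf of $\partial\cM$ is covered by a domain $\C-\psi_0^{-1}(J)$. Here $\psi_0^{-1}(J)$ is infinite, closed and totally disconnected, so the domain is infinitely connected. Hence no leaf is a half-plane or an annulus.

\parag{Proof: $c=i$.}
The critical orbit is $0\mapsto i\mapsto p\mapsto-i\mapsto p$, where $p=-1+i$ is repelling. The basin of infinity is the only Fatou component. So $\Phi$ and $\wp$ induce a continuous map $q:\partial\cM\to\cS_0$, which is holomorphic and non-constant on each leaf.

Suppose that a component $X$ of $\partial\cM$ is conformally $\cS_0$. Then $q(X)$ is compact and meets each leaf in an open and closed set. Since all leaves of $\cS_0$ are dense, $q(X)=\cS_0$.

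Let $\chi$ uniformize the leaf of a repelling fixed point. This point is not in $P=\{i,p,-i\}$. By Lemma \ref{lem_koebe}(2), each boundary point of the corresponding leaf of $\Mbar$ is alone in its $q$-fiber, and so it belongs to $X$.

The function $\chi_0$ is onto $\C$, since $f$ has no finite exceptional point, and its critical values lie in $P$. So it takes the values $0$ and $-p$ simply. Hence $\chi_2=f^2\circ\chi_0$ takes the value $p$ with multiplicity $d=2$ at some point, and with multiplicity $d=1$ at another. Let $\Psi,\lambda,\psi$ be as in (F3) for $p$. Near either point $a$ we can write $\chi_2(a+w)=\Psi(\kappa w^d+O(w^{d+1}))$ with $\kappa\neq0$. If $\kappa\lambda^n\epsilon_n^d=1$, then for every $j$,
$$
\chi_{2n+2+j}(a+\epsilon_nw)\ \longrightarrow\ \psi_j(w^d)\qquad(n\to\infty)
$$
locally uniformly. Thus both $\psi(w)$ and $\psi(w^2)$ belong to $\cX$. As $X$ is closed, it contains the boundaries of the two corresponding leaves of $\Mbar$.

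These leaves are distinct, since $\psi(w)$ is an immersion and $\psi(w^2)$ is not. Both boundaries are conformally $\Psi^{-1}(B)/\langle w\mapsto\lambda w\rangle$, the second in the coordinate $w^2$. The external ray of angle $1/3$ lands at $p$, so this surface has the annulus $\Hyp/\langle w\mapsto4w\rangle$ as a component. Therefore $X$ has two leaves isomorphic to this annulus. But $\cS_0$ has only one, because angle doubling has only one cycle of period two. \QED

\end{document}
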